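# Periodic–quasiperiodic solutions of Δu + f(u) = 0 by variation of constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Poláčik and Valdebenito proved that the scalar field equation has uncountably many positive solutions that decay in some variables, are periodic in one, and are quasiperiodic in another. Their proof uses a center manifold reduction, the symplectic geometry of the reduced equation, and a KAM theorem with parameters. We give a short direct proof that uses none of these. It is a single induction on trigonometric polynomials, and each correction is given by an explicit variation-of-constants formula. It also needs six fewer derivatives of the nonlinearity.

## 1. Introduction

Let $N\ge2$ and write $x=(x',x_N)\in\mathbb R^{N-1}\times\mathbb R$. We consider

$$\Delta_xu+u_{yy}+f(u)=0,\qquad (x,y)\in\mathbb R^N\times\mathbb R,\tag{1}$$

where $f(0)=0>f'(0)$. Let $\Delta'$ be the Laplacian in $x'$. We assume that there is a nondegenerate ground state of Morse index one in dimension $N-1$:

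**(G)** The equation $\Delta'\varphi+f(\varphi)=0$ has a positive radial solution $\varphi$ tending to $0$ at infinity. The operator $A_0=-\Delta'-f'(\varphi)$ on radial $L^2$ functions has exactly one nonpositive eigenvalue, and this eigenvalue is negative.

### The known result

Poláčik and Valdebenito [PV, Theorem 2.1] proved the following. Suppose that (G) holds and $f\in C^\ell$ for an integer $\ell>14+N/2$. Then (1) has uncountably many positive solutions that are radial and uniformly decaying in $x'$, even and periodic in $x_N$, and quasiperiodic in $y$ with two rationally independent frequencies. Their frequency vectors form an uncountable set.

To my knowledge, theirs is the only proof so far. It has four stages:

1. a parameter-dependent center manifold reduction;
2. the Hamiltonian structure of the reduced equation and a parameter-dependent Darboux transformation;
3. action–angle variables, a rescaling, and a reparametrization by frequencies;
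4. the finitely differentiable KAM theorem with external parameters of Broer, Huitema and Takens [BHT].

The first two stages are imported from [PV1, PV2], and the small divisor analysis is contained in the fourth. Simplified proofs of finite-dimensional KAM theorems [R, P1, P2, AS] bear only on the fourth stage. De la Llave and Sire [LS] treat other ill-posed equations without a center manifold, by a Newton method that constructs invariant splittings along with the torus.

### The result proved here

Call $\alpha\in(0,\frac12)$ *badly approximable* if $\omega=(\omega_1,\omega_2)=(1,\alpha)$ satisfies, for some $\gamma>0$,

$$|n\cdot\omega|\ge\gamma/|n|\qquad(n\in\mathbb Z^2\setminus\{0\},\quad |n|=|n_1|+|n_2|).\tag{2}$$

There are uncountably many such $\alpha$: every infinite continued fraction $[0;a_1,a_2,\dots]$ with $a_i\in\{2,3\}$ is one [K]. Put $\mathbb T=\mathbb R/2\pi\mathbb Z$, and for functions of $\theta\in\mathbb T^2$ put $D=\partial_1+\alpha\partial_2$.

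**Theorem.** *Let $f\in C^\ell(\mathbb R)$ for an integer $\ell>8+N/2$, let $f(0)=0>f'(0)$, and assume (G). For every badly approximable $\alpha$ there are $\kappa,\rho>0$ and a $C^2$ function $U(x',t,\theta)$ on $\mathbb R^{N-1}\times\mathbb T\times\mathbb T^2$ with the following properties.*

*(a) $U$ is radial in $x'$, even in $t$, and tends to $0$ uniformly as $|x'|\to\infty$. For every $\vartheta\in\mathbb T^2$,*

$$u(x,y)=U(x',\kappa x_N,\vartheta+\rho\omega y)\tag{3}$$

*is a positive solution of (1).*

*(b) Both $\rho$ and $\rho\alpha$ occur in the Fourier expansion of $u$ in $y$. The map $\theta\mapsto(U,DU)(\cdot,\cdot,\theta)$ is injective.*

*(c) For almost every $\vartheta$, the map $y\mapsto u(\cdot,y)$ is injective.*

*Moreover, $U$ can be taken arbitrarily close to $\varphi$ in the uniform norm.*

This contains the theorem of [PV]. Different $\alpha$ give different frequency vectors $\rho(1,\alpha)$. The Fourier exponents of one solution form a countable, translation-invariant set. So by (b) the solutions are uncountable in number, even modulo translations.

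The definition of quasiperiodicity in [PV] includes an injectivity requirement. The proof there yields an embedded torus of pairs $(u,u_y)$, which corresponds to (b). Part (c) is a supplement, proved in the appendix, which also gives the definition in its literal wording. We do not treat the results of [PV] on more general equations.

### What is new

The contribution is the proof, together with the weaker smoothness assumption. It makes no reduction to finite dimensions and no nonlinear change of variables, and it quotes no KAM, Nash–Moser or invariant manifold theorem. The small divisors are handled in full in Proposition 3. Three observations make this short.

- The correction is the variation-of-constants formula for the *unperturbed* linear equation, with the unperturbed tangent vectors replaced by the current ones. The perturbed linearization is never inverted.
- The error is measured in a norm that already contains one small divisor. In this norm the correction reduces the error by a fixed small factor.
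- If $V$ is a trigonometric polynomial of degree $R$, then $f(\varphi+V)$ is very nearly one of degree $4R$. This replaces analytic smoothing and tame estimates.

Several ideas are borrowed. Bifurcation from $\varphi$ is due to Dancer [D], and the two modes and two scaling parameters are those of [PV]. Adjusting parameters to keep the frequencies fixed goes back to Moser [M]. The identities (10), and the fact that an almost invariant torus is almost Lagrangian, are familiar from [SZ, LGJV]. That linear convergence suffices in KAM theory was shown by Rüssmann [R] and Pöschel [P1, P2].

## 2. Setting

Rescaling all variables, we may assume that the negative eigenvalue of $A_0$ is $-1$. It is simple, with an eigenfunction $\psi>0$. Since $f'(0)<0$, the rest of the spectrum is positive and bounded away from $0$. Fix $\alpha$ as in (2). **Constants $C$ depend only on $N,f,\varphi,\alpha$.**

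Let $H^r$ be the Sobolev space of functions of $(x',t)\in\mathbb R^{N-1}\times\mathbb T$ that are radial in $x'$ and even in $t$. We write $\langle\cdot,\cdot\rangle$ for the $L^2$ product of such functions, or of pairs of them. It never includes integration in $\theta$. Put

$$A=A_0-(1-\alpha^2)\partial_t^2 .$$

On functions $\zeta(x')\cos lt$ this acts as $A_0+(1-\alpha^2)l^2$. Hence $A\psi_j=-\omega_j^2\psi_j$, where $\psi_1$ and $\psi_2$ are the $L^2$-normalized multiples of $\psi$ and $\psi\cos t$. Let $\Pi$ be the orthogonal projection onto $\{\psi_1,\psi_2\}^\perp$. Since $4(1-\alpha^2)>1$, we have $A\ge1/C$ on the range of $\Pi$.

Let $m=\lfloor N/2\rfloor+1$, so that $f\in C^{m+8}$. We use two standard facts.

**(F1)** *Exponential decay [GNN] and elliptic regularity.* The functions $\varphi,\psi_1,\psi_2$ belong to $H^{m+2}$. On the range of $\Pi$, the norm $\|A^{r/2}\cdot\|_{L^2}$ is equivalent to the $H^r$ norm for $r=0,\dots,m+2$.

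**(F2)** *Sobolev and Moser inequalities [T, Chapter 13].* The space $H^m$ is an algebra and embeds in the continuous functions vanishing at infinity. If $\Phi\in C^{m+3}(\mathbb R)$, then $W\mapsto\Phi(W)$ is a $C^2$ map from $H^m$ to the algebra $\mathbb R\oplus H^m$. This map and its first two derivatives are bounded on bounded sets.

### The equation

The function (3) solves (1) if

$$\Delta'U+\kappa^2U_{tt}+\rho^2D^2U+f(U)=0.\tag{4}$$

For small $\varepsilon>0$ we substitute

$$U=\varphi+\varepsilon^3V,\qquad P=\rho^2DV,\qquad\rho^{-2}=1+\lambda_1,\qquad\kappa^2=1-\alpha^2+\lambda_2 .$$

With $Z=(V,P)$, equation (4) becomes

$$F(Z,\lambda):=L_0Z+\lambda_1B_1Z+\lambda_2B_2Z+(f_0(V),0)=0,\tag{5}$$

where

$$L_0Z=(DP-AV,\;P-DV),\qquad B_1Z=(0,P),\qquad B_2Z=(V_{tt},0),$$

$$f_0(V)=\varepsilon^{-3}\big(f(\varphi+\varepsilon^3V)-f(\varphi)\big)-f'(\varphi)V .$$

We write $f_i$ for the $i$-th derivative of $f_0$ with respect to the scalar $V$.

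Unknowns and their corrections are functions of $\theta$ with values in $Y=H^{m+2}\times H^{m+1}$. Errors, such as $F(Z,\lambda)$, take values in $X=H^m\times H^{m+1}$. Each is measured in the corresponding norm. The maps $B_1$, $B_2$ and $J(V,P)=(P,-V)$ are bounded from $Y$ to $X$.

Call a pair *reversible* if its first component is even in $\theta$ and its second is odd. If $Z$ is reversible, so are $F(Z,\lambda)$ and $J\partial_jZ$. If $g$ is also reversible, then $\langle g,Z\rangle$ is even and $\langle g,\partial_jZ\rangle$ is odd.

### Norms

For a function $p=\sum\hat p_ne^{in\cdot\theta}$ with values in a Hilbert space, let

$$\|p\|_s=\sum_n(1+|n|)^s|\hat p_n|\qquad(s=0,1,2).$$

Every bounded bilinear product satisfies $\|pq\|_s\le C\|p\|_s\|q\|_s$. Define $D^{-1}p=\sum_{n\ne0}(in\cdot\omega)^{-1}\hat p_ne^{in\cdot\theta}$. By (2),

$$\|D^{-1}p\|_0\le C\|p\|_1,\qquad\|D^{-1}Dp\|_0\le\|p\|_0 .\tag{6}$$

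For $R\ge1$, let $T_Rp$ be the part of the Fourier series with $|n|>R$. We say that $p$ has *degree at most $R$* if $T_Rp=0$. Clearly

$$\|p-T_Rp\|_{s+1}\le2R\|p-T_Rp\|_s,\qquad\|T_Rp\|_s\le R^{-1}\|T_Rp\|_{s+1}.\tag{7}$$

## 3. Two lemmas

The equation $L_0Z=0$ has the solutions

$$v_j=\omega_j^{-1/2}\,(\psi_j\cos\theta_j,\;-\omega_j\psi_j\sin\theta_j),\qquad w_j=\partial_jv_j\qquad(j=1,2).$$

They satisfy $\langle Jv_i,w_j\rangle=\delta_{ij}$ and $\langle Jv_i,v_j\rangle=\langle Jw_i,w_j\rangle=0$. We shall solve (5) near

$$Z_0=(V_0,P_0)=v_1+v_2 .$$

**Lemma 1.** *There is a Fourier multiplier $G$, taking $X$-valued to $Y$-valued functions and preserving reversibility, such that $\|Gg\|_s\le C\|g\|_s$, $\Pi G=G\Pi=G$ and $L_0G=GL_0=\Pi$. Moreover,*

$$g=L_0Gg+\sum_j\big(\langle g,w_j\rangle Jv_j-\langle g,v_j\rangle Jw_j\big).\tag{8}$$

*Proof.* For $g=(g_1,g_2)$ put

$$Gg=(A-D^2)^{-1}\Pi\,(Dg_2-g_1,\;Ag_2-Dg_1).$$

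Reversibility and the operator identities follow by substitution. On the $n$-th Fourier mode, $A-D^2=A+\xi^2$ with $\xi=n\cdot\omega$. On the range of $\Pi$, the operators $A(A+\xi^2)^{-1}$ and $\xi A^{1/2}(A+\xi^2)^{-1}$ have norm at most $1$. By (F1), $G$ is therefore bounded from $X$ to $Y$ on each mode, uniformly in $n$.

For each $\theta$, the four vectors $Jv_j,Jw_j$ form a basis of the pairs annihilated by $\Pi$. Expand $g-\Pi g$ in this basis. Pairing with $w_j$ and $v_j$ gives the coefficients in (8). ∎

**Lemma 2.** *Let $0<\varepsilon\le1$ and $\|Z-Z_0\|_2\le1$. Then $\|f_i(V)\|_2\le C\varepsilon^3$ for $0\le i\le3$. If in addition $Z$ has degree at most $R$, then $E=F(Z,\lambda)$ satisfies*

$$\|T_{4R}E\|_s\le C\varepsilon^3R^{s-5},\qquad\|E\|_s\le CR^s\big(\|E\|_0+\varepsilon^3R^{-5}\big)\qquad(s=0,1,2).\tag{9}$$

*Proof.* Let $W=\varphi+\tau\varepsilon^3V$ with $0\le\tau\le1$. By (F2), $f^{(i)}(W)$ is bounded in $C^2(\mathbb T^2;\mathbb R\oplus H^m)$ for $i\le5$. Since $\sum(1+|n|)^{-4}<\infty$, Cauchy–Schwarz and Parseval give $\|f^{(i)}(W)\|_0\le C$ for $i\le 5$. The formula

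$$\partial_j^2f^{(i)}(W)=f^{(i+1)}(W)\,\partial_j^2W+f^{(i+2)}(W)(\partial_jW)^2$$

then gives $\|f^{(i)}(W)\|_2\le C$ for $i\le3$. The first claim follows, because

$$f_0(V)=\varepsilon^3V^2\!\int_0^1(1-\tau)f''(W)\,d\tau,\qquad f_1(V)=\varepsilon^3V\!\int_0^1f''(W)\,d\tau,$$

and $f_i(V)=\varepsilon^{3(i-1)}f^{(i)}(\varphi+\varepsilon^3V)$ for $i\ge2$.

Now let $Z$ have degree at most $R$. We have $\partial_jf_i(V)=f_{i+1}(V)\,\partial_jV$, and multiplication by $\partial_jV$ shifts frequencies by at most $R$. So for $r\ge R$,

$$\|T_{r+R}f_i(V)\|_2\le2\sum_j\|T_{r+R}\,\partial_jf_i(V)\|_1\le C\|T_rf_{i+1}(V)\|_1\le\frac CR\,\|T_rf_{i+1}(V)\|_2 .$$

Three applications give

$$\|T_{4R}f_0(V)\|_2\le CR^{-3}\|f_3(V)\|_2\le C\varepsilon^3R^{-3}.$$

The other terms of $E$ have degree at most $R$, so (9) follows from (7). ∎

## 4. The iteration

The linearization of $F$ in $Z$ is

$$L=L_0+\lambda_1B_1+\lambda_2B_2+\operatorname{diag}(f_1(V),0).$$

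It is the sum of $JD$ and a symmetric operator acting pointwise in $\theta$. Also, $J$ is antisymmetric, and $F$ has no explicit dependence on $\theta$. Hence, for pairs $h,k$ and scalar functions $b(\theta)$,

$$\begin{gathered}L(bh)=b\,Lh+(Db)Jh,\qquad L\,\partial_jZ=\partial_j\big(F(Z,\lambda)\big),\\ \langle Lh,k\rangle-\langle h,Lk\rangle=D\langle Jh,k\rangle.\end{gathered}\tag{10}$$

We measure errors in the norm

$$[g]_Z=\|g\|_0+\sum_j\big\|D^{-1}\langle g,\partial_jZ\rangle\big\|_0 .$$

By (6),

$$[g]_Z\le C\|g\|_1\qquad\text{if }\|Z-Z_0\|_2\le1.\tag{11}$$

For $R\ge1$, call $(Z,\lambda)$ an *$R$-approximation* if $Z$ is reversible, has degree at most $R$, and

$$\|Z-Z_0\|_2+|\lambda|\le\varepsilon(1-R^{-1}),\qquad[F(Z,\lambda)]_Z\le\varepsilon^2R^{-4}.$$

**Proposition 3.** *Let $\varepsilon$ be small enough, independently of $R$. For every $R$-approximation $(Z,\lambda)$ there is a $6R$-approximation $(Z^+,\lambda^+)$ with*

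$$\|Z^+-Z\|_2+|\lambda^+-\lambda|\le C\varepsilon^2/R .\tag{12}$$

*Proof.* Write $\delta=\varepsilon^2R^{-4}$, $e_j=\partial_jZ$ and $[\,\cdot\,]=[\,\cdot\,]_Z$. We shall repeatedly use

$$\|e_j-w_j\|_0\le\varepsilon,\qquad R^4\delta^2=\varepsilon^2\delta .$$

**Step 1: the parameters.** The means over $\mathbb T^2$ of $\langle B_iZ,v_j\rangle$ form a matrix, with row index $j$. It lies within $C\varepsilon$ of its value at $Z_0$, which is the invertible matrix

$$\frac12\begin{pmatrix}1&0\\ \alpha&-1/\alpha\end{pmatrix}.$$

Since $F$ is affine in $\lambda$, there is $\lambda^+$ with $|\lambda^+-\lambda|\le C\delta$ such that, for

$$E=F(Z,\lambda^+),$$

both functions $\langle E,v_j\rangle$ have mean zero. By (11), $[B_iZ]\le C$, and so $[E]\le C\delta$. Put $g=E-T_{4R}E$. By (9) and (11),

$$\|E\|_2\le CR^2\delta,\qquad[E-g]\le C\varepsilon\delta,\qquad[g]\le C\delta.\tag{13}$$

From now on $L$ is the linearization at $(Z,\lambda^+)$, so that $Le_j=\partial_jE$.

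**Step 2: the correction.** Set $Z^+=Z+h$, where

$$\boxed{\begin{gathered}a_j=-D^{-1}\langle g,e_j\rangle,\qquad b_j=D^{-1}\langle g,v_j\rangle,\\ k=-Gg+\sum_ja_jv_j,\qquad h=k+\sum_jb_je_j .\end{gathered}}$$

With $w_j$ in place of $e_j$, this would be the variation-of-constants solution of $L_0h=-g$.

The function $\langle g,e_j\rangle$ is odd. The function $\langle g,v_j\rangle$ is even and has the same mean as $\langle E,v_j\rangle$. Thus both have mean zero, and

$$Da_j=-\langle g,e_j\rangle,\qquad Db_j=\langle g,v_j\rangle .$$

Also $a_j$ is even and $b_j$ is odd, so $h$ is reversible. Its degree is at most $5R+1\le6R$.

By the definition of the norm, $\|a_j\|_0\le[g]\le C\delta$. So the small divisors cost a factor $R$ only in $b_j$. By Lemma 1, (6) and (7),

$$\|k\|_0\le C\delta,\qquad\|b_j\|_0\le CR\delta,\qquad\|h\|_s\le CR^{s+1}\delta .\tag{14}$$

This proves (12). For small $\varepsilon$ it also gives $\|Z^+-Z_0\|_2+|\lambda^+|\le\varepsilon(1-\frac1{6R})$. It remains to estimate the new error.

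**Step 3: the linearized error.** By (10), $L_0(a_jv_j)=(Da_j)Jv_j$ and $L(b_je_j)=b_j\partial_jE+(Db_j)Je_j$. Combining these with (8) gives

$$g+Lh=(L-L_0)k+\sum_j\Big(\langle g,w_j-e_j\rangle Jv_j+\langle g,v_j\rangle J(e_j-w_j)+b_j\,\partial_jE\Big).$$

Since $|\lambda^+|\le\varepsilon$ and $\|f_1(V)\|_0\le C\varepsilon^3$, we have $\|(L-L_0)k\|_0\le C\varepsilon\|k\|_0$. So (13) and (14) give

$$\|g+Lh\|_0\le C\varepsilon\delta+CR^3\delta^2\le C\varepsilon\delta .$$

**Step 4: its pairing with $e_j$.** Put $\Omega_{ij}=\langle Je_i,e_j\rangle$. This function is odd, so it has mean zero. By (10),

$$D\Omega_{ij}=\langle\partial_iE,e_j\rangle-\langle e_i,\partial_jE\rangle .$$

Hence (6) gives $\|\Omega_{ij}\|_0\le C\|E\|_2\le CR^2\delta$.

Next, $\langle Jk,w_j\rangle=a_j$, because $\Pi G=G$ and $\langle Jv_i,w_j\rangle=\delta_{ij}$. Using (10) again,

$$\begin{aligned}\langle g+Lh,e_j\rangle&=D\big(\langle Jh,e_j\rangle-a_j\big)+\langle h,\partial_jE\rangle\\&=D\Big(\langle Jk,e_j-w_j\rangle+\sum_ib_i\Omega_{ij}\Big)+\langle h,\partial_jE\rangle .\end{aligned}$$

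Applying $D^{-1}$ to the first term costs nothing. By (6), (13) and (14),

$$\|D^{-1}\langle g+Lh,e_j\rangle\|_0\le C\varepsilon\delta+CR^3\delta^2+C\|h\|_1\|E\|_2\le C\varepsilon\delta+CR^4\delta^2 .$$

Together with Step 3, this shows that $[g+Lh]\le C\varepsilon\delta$.

**Step 5: the new error.** Let $h_1$ be the first component of $h$. By Taylor's formula,

$$E^+:=F(Z^+,\lambda^+)=(g+Lh)+(E-g)+Q,$$

where

$$Q=\Big(h_1^2\int_0^1(1-\tau)f_2(V+\tau h_1)\,d\tau,\;0\Big).$$

By (11), Lemma 2 and (14), $[Q]\le C\|h\|_1^2\le CR^4\delta^2$. Therefore $[E^+]\le C\varepsilon\delta$.

Finally, we pass from $[\,\cdot\,]_Z$ to $[\,\cdot\,]_{Z^+}$. Applying (9) to $Z^+$, with $6R$ in place of $R$, gives $\|E^+\|_1\le CR\delta$. Since $\partial_jZ^+=e_j+\partial_jh$,

$$[E^+]_{Z^+}\le[E^+]+C\|E^+\|_1\|h\|_2\le C\varepsilon\delta+CR^4\delta^2\le C\varepsilon\delta .$$

For small $\varepsilon$ this is at most $6^{-4}\delta=\varepsilon^2(6R)^{-4}$. ∎

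## 5. Proof of parts (a) and (b)

**Existence.** We have $F(Z_0,0)=(f_0(V_0),0)$. By Lemma 2 and (11), $[F(Z_0,0)]_{Z_0}\le C\varepsilon^3\le\varepsilon^2$ for small $\varepsilon$. So $(Z_0,0)$ is a $1$-approximation.

Proposition 3 now gives $6^\nu$-approximations for all $\nu\ge0$. By (12) they converge, and their errors tend to zero. The limit $(Z,\lambda)$ has $Z$ reversible and satisfies

$$F(Z,\lambda)=0,\qquad\|Z-Z_0\|_2+|\lambda|\le\varepsilon .\tag{15}$$

Thus $U=\varphi+\varepsilon^3V$ belongs to $C^2(\mathbb T^2;H^{m+2})$. It is a classical solution of (4), radial in $x'$ and even in $t$, and $|U-\varphi|\le C\varepsilon^3$. The functions $U(\cdot,\cdot,\theta)$ form a compact subset of $H^m$. By (F2), they tend to zero uniformly as $|x'|\to\infty$.

**Part (b).** By (15), the Fourier coefficients of $V$ at $n=(1,0)$ and $n=(0,1)$ are nonzero. The numbers $n\cdot\omega$ are distinct, so $\rho$ and $\rho\alpha$ are Fourier exponents of $u$.

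The explicit map $Z_0$ satisfies $\|Z_0(\theta)-Z_0(\theta')\|_Y\ge\operatorname{dist}(\theta,\theta')/C$, while $Z-Z_0$ has Lipschitz constant at most $C\varepsilon$. So $Z=(V,\rho^2DV)$ is injective.

**Positivity.** We have $U\ge-C\varepsilon^3$. For small $\varepsilon$, $f>0$ on $[-C\varepsilon^3,0)$, because $f(0)=0>f'(0)$. If $U$ took a negative value, it would attain a negative minimum. At that point the first three terms of (4) would be nonnegative and the last positive, which is impossible.

Hence $u\ge0$, and $u\not\equiv0$ by (b). The strong maximum principle gives $u>0$. This proves (a). ∎

## Appendix. Part (c): injectivity without the derivative

Literally, [PV] ask that $u(\cdot,y)=\mathcal U(\rho\omega y)$ for some injective map $\mathcal U$ from $\mathbb T^2$ to functions on $\mathbb R^N$, with no regularity required of $\mathcal U$. Our $U$ is even in $\theta$, so it is not itself injective. But (c) gives such a map: define $\mathcal U$ by this formula on the line $\{\rho\omega y\}$, and assign distinct negative constants to the other points of $\mathbb T^2$.

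To prove (c), we show that for small $\varepsilon$,

$$V(\theta)=V(\theta')\quad\Longrightarrow\quad\theta'=\pm\theta .\tag{16}$$

Then $y\mapsto u(\cdot,y)$ is injective whenever $2\vartheta\notin\mathbb R\omega+2\pi\mathbb Z^2$, which holds for almost every $\vartheta$.

**Two expansions.** In (17) and (18), $O(\varepsilon)$ denotes an even function of $\theta$ with $\|\cdot\|_2\le C\varepsilon$. By (15),

$$\omega_j^{1/2}\langle V,\psi_j\rangle=\cos\theta_j+O(\varepsilon).\tag{17}$$

Apply $G$ to (5). Since $\Pi$ commutes with $B_1$ and $B_2$,

$$\Pi Z+G(\lambda_1B_1+\lambda_2B_2)\Pi Z=-G(f_0(V),0).$$

Thus $\|\Pi Z\|_2\le C\varepsilon^3$, and the second term on the left has norm at most $C\varepsilon^4$. Taylor's formula and the proof of Lemma 2 give $\|\varepsilon^{-3}f_0(V)-\frac12f''(\varphi)V_0^2\|_2\le C\varepsilon$. So the $\cos t$ component of $\varepsilon^{-3}\Pi V$ is

$$\zeta_+\cos(\theta_1+\theta_2)+\zeta_-\cos(\theta_1-\theta_2)+O(\varepsilon),\tag{18}$$

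where

$$\zeta_\pm=\big(A+(1\pm\alpha)^2\big)^{-1}\zeta,\qquad\zeta=\tfrac1{2\sqrt\alpha}\,\Pi\big(f''(\varphi)\psi_1\psi_2\big).$$

If $\zeta$ vanished, $f''(\varphi)\psi$ would be constant, and hence zero by decay. Then $f'(\varphi)\equiv f'(0)<0$, contradicting (G). So $\zeta\ne0$, and therefore $\zeta_+\ne\zeta_-$.

**Proof of (16).** Suppose that $V(\theta)=V(\theta')$. Put $d_\pm=\operatorname{dist}(\theta\pm\theta',2\pi\mathbb Z^2)$, $d=d_+d_-$, and

$$c_n=\cos(n\cdot\theta)-\cos(n\cdot\theta')=-2\sin\frac{n\cdot(\theta+\theta')}2\,\sin\frac{n\cdot(\theta-\theta')}2 .$$

Since $|c_n|\le|n|^2d$, every even function $p$ satisfies $|p(\theta)-p(\theta')|\le\|p\|_2\,d$. So (17) gives $|c_{(1,0)}|+|c_{(0,1)}|\le C\varepsilon d$. The identity

$$\cos(\theta_1+\theta_2)+\cos(\theta_1-\theta_2)=2\cos\theta_1\cos\theta_2$$

then gives $|c_{(1,1)}+c_{(1,-1)}|\le C\varepsilon d$. From (18) and $\zeta_+\ne\zeta_-$ we get $|c_{(1,1)}|\le C\varepsilon d$.

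On the other hand, any two of the vectors $(1,0)$, $(0,1)$, $(1,1)$ form a basis of $\mathbb Z^2$. So for each sign, at least two of them satisfy $|\sin\frac12n\cdot(\theta\pm\theta')|\ge d_\pm/C$. One of the three therefore does so for both signs, and for this vector $|c_n|\ge d/C$. Hence $d\le C\varepsilon d$, which forces $d=0$ for small $\varepsilon$. ∎
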